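\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Rmk}[Thm]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\vol}{Vol}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\mm}{\mathbf{m}}

\begin{document}
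\title{Poisson--Lie Duality and Langlands Duality\\ via Pure Cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A complex semisimple group $G$ has a Poisson--Lie dual $G^*$ and a Langlands dual $G^\vee$. Alekseev, Berenstein, Hoffman and Li related the two after tropicalization. We prove a relation which involves no limit. The pure part of the torus-equivariant cohomology of a semisimple symplectic leaf of $G^*$, taken over all finite covers of $G^*$, is isomorphic as a ring to the inertial cohomology of a coadjoint orbit of $G^\vee$.

This isomorphism is compatible with fusion and with Hamiltonian reduction. Consequently, the pure cohomology ring of a generic wild $G$-character variety of $\mathbb P^1$, with one double pole and any number of simple poles, is the Chen--Ruan ring of a space of $G^\vee$-connections on the trivial bundle. For these varieties, this establishes a form of Hausel's purity conjecture for every semisimple group, with the Langlands dual group on the linear side.
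\end{abstract}

\tableofcontents

\section{Introduction}

Let $G$ be a connected complex semisimple group with maximal torus $T$ and compact form $K$. Two quite different groups are called dual to $G$. The Langlands dual $G^\vee$ is obtained by exchanging roots and coroots. The Poisson--Lie dual $G^*$ is the solvable group attached to the standard Poisson structure of $G$, and it has a real form $K^*$ \cite{STS,LW}.

Alekseev, Berenstein, Hoffman and Li \cite{ABHL} found a relation between them: the Bohr--Sommerfeld points of a tropical limit of $K^*$ form the Berenstein--Kazhdan cone of $G^\vee$. One would like to see $G^\vee$ in the geometry of the Poisson--Lie dual itself. The Poisson manifold $K^*$ is isomorphic to $\mathfrak k^*$ \cite{GW}, so its leaves are just coadjoint orbits of $K$. We show that the complex leaves behave differently, and that their Hodge theory is governed by coadjoint orbits of $G^\vee$.

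Let $G_0=U_-TU$ be the big cell, and write $[g]_0\in T$ for the middle factor of $g\in G_0$. The group $G^*$ is the cover $\{(g,t)\mid [g]_0=t^2\}$ of $G_0$. Its symplectic leaves are the connected components of the preimages of conjugacy classes. Fix $\lambda_1,\dots,\lambda_n\in\ft$ such that $\lambda_i$ and $\exp\lambda_i$ have the same centralizer. This holds, for instance, for all real $\lambda_i$, which label the leaves of $K^*$. Let $C_i$ be the conjugacy class of $\exp\lambda_i$, and put
\[
Y=\Big\{(g_i)\in\prod C_i\ \Big|\ g_1\cdots g_n\in G_0\Big\},\qquad f=[g_1\cdots g_n]_0\colon Y\to T,
\]
\[
Y_m=\{(y,t)\in Y\times T\mid f(y)=t^m\}.
\]
For $n=1$ and even $m$, the variety $Y_m$ is the union of the leaves lying over $C_1$ in a finite cover of $G^*$. For general $n$ it is a fusion product of such leaves. The torus $T$ acts by conjugation.

Since $\ft=(\ft^\vee)^*$, each $\lambda_i$ also determines a complex coadjoint orbit of $G^\vee$. Let $\cO$ be the product of these orbits, and let $\mu\colon\cO\to\ft$ be the moment map of $T^\vee$. Write $PH^k=W_kH^k$ for the pure part of cohomology. Our first result, Theorem \ref{thmA}, is an isomorphism of graded rings
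\begin{equation}\label{introA}
\varinjlim_m PH_T^*(Y_m)\;\cong\;\bigoplus_{\kappa}H_{T^\vee}^{*-2\,\mathrm{age}}(\cO^\kappa).
\end{equation}
Here $\kappa$ runs over the elements of finite order in $T^\vee$, and the right side is the inertial cohomology ring of \cite{GHK}. The equivariant parameters are matched by the comparison map $\psi$ of \cite{ABHL}.

Our second result concerns the reductions
\[
\cM=f^{-1}(\exp\xi)/T,\qquad \cN^\vee=[\mu^{-1}(\xi)/T^\vee].
\]
The space $\cM$ is a wild character variety \cite{Bo1,Bo2}. It parametrizes monodromy and Stokes data of $G$-connections on $\mathbb P^1$ with $n$ simple poles and one double pole with regular semisimple leading term. The orbifold $\cN^\vee$ parametrizes $G^\vee$-connections of the same shape on the trivial bundle. Theorem \ref{thmB} says that for generic $\xi$ there is an isomorphism of graded rings
\begin{equation}\label{introB}
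PH^*(\cM)\;\cong\;H^*_{CR}(\cN^\vee),
\end{equation}
where the right side is Chen--Ruan cohomology \cite{CR}. The twisted sectors correspond to the eigenspaces of monodromy as $\exp\xi$ varies. We also give an explicit presentation of this ring.

The purity conjecture for $\mathrm{GL}_N$, in its tame \cite{HLRV} and wild \cite{HMW} versions, predicts that the pure cohomology of a generic character variety is the cohomology of its linear counterpart. McGerty and Nevins \cite{MN} proved that the pure cohomology of multiplicative quiver varieties is tautological. For $G=\SL_N$ there are no twisted sectors, and \eqref{introB} is the predicted statement for our varieties. For other groups the twisted sectors cannot be omitted, as the example of $\mathrm{Sp}_4$ in Appendix \ref{app} shows.

The principle that $\kappa$-isotypic cohomology on one side matches the $\kappa$-twisted sector on the Langlands dual side comes from Hausel and Thaddeus \cite{HT} and from endoscopy \cite{Ngo,GWZ}. Those works compare two Hitchin systems, additively. Here a character variety is compared with a linear space, and the cup product becomes the orbifold product.

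Our main tool is the intersection cohomology complex of a rank one local system on $G_0$. Its stability under averaging is a form of a property of maximal monodromic sheaves due to Lusztig and Yun \cite{LY}. We combine it with cell decompositions of the kind used by Deodhar \cite{Deo} and Mellit \cite{Me}. The passage to reductions adapts an argument of Tolman and Weitsman \cite{TW}, with hypertoric varieties \cite{HS,GH} as local models. We do not treat tame character varieties, higher genus, or the non-pure part of cohomology.

Section \ref{back} fixes notation and describes the Langlands dual side. Section \ref{cells} contains the cell decompositions and the averaging lemma. We prove \eqref{introA} in Section \ref{leaves} and \eqref{introB} in Section \ref{red}.

\section{Background on Dual Groups and Cohomology}\label{back}

All cohomology has complex coefficients. In Sections \ref{back}--\ref{leaves} we allow $G$ to be any connected reductive group, because the results will later be applied to Levi subgroups.

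\subsection{Notation}

Let $B=TU$ and $B_-=TU_-$ be opposite Borel subgroups, $\Phi$ the root system, and $x_\alpha\colon\C\to U_\alpha$ the root subgroups. A rational positive definite $W$-invariant form on $X_*(T)$ gives an isomorphism $\psi\colon\ft\to\ft^*$ with $\psi(\alpha^\vee)=d_\alpha\alpha$ and $d_\alpha>0$. It identifies $H^*_{T^\vee}(\mathrm{pt})=\Sym\ft$ with
\[
R=H^*_T(\mathrm{pt})=\Sym\ft^*.
\]
Let $\Gamma$ be the torsion subgroup of $T^\vee=\Hom(X_*(T),\C^\times)$. For $\kappa\in\Gamma$ put $\Phi_\kappa=\{\alpha\in\Phi\mid\kappa(\alpha^\vee)=1\}$.

Let $L_i$ be the common centralizer of $\lambda_i$ and $\exp\lambda_i$, and choose a parabolic subgroup $Q_i$ with Levi factor $L_i$. Put $\cC=\prod C_i$, and let $\pi\colon\cC\to G$ be the product map. Then $Y=\pi^{-1}(G_0)$ is smooth and affine.

The set $F=\prod W/W_{L_i}$ labels both the $T$-fixed points of $\cC$ and the $T^\vee$-fixed points of $\cO$. For $p=(w_i)\in F$ put $\lambda_p=\sum w_i\lambda_i$. Then $p\in Y$ and $f(p)=\exp\lambda_p$. Let $\Psi_p$ be the list, with repetitions, of the roots of the unipotent radicals of the groups $w_iQ_iw_i^{-1}$. Its length $D$ is independent of $p$. The tangent weights at $p$ are $\pm\alpha$ on $\cC$ and $\pm\alpha^\vee$ on $\cO$, for $\alpha\in\Psi_p$. We write $\Psi_p^-$ for the sublist of negative roots, and
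\[
E_p^\kappa=\Psi_p^-\cap\Phi_\kappa,\qquad \epsilon_p^\kappa=\prod_{\alpha\in\Psi_p\setminus E_p^\kappa}\alpha\in R.
\]
The variety $\cO$ is an affine bundle over $X^\vee=\prod G^\vee/Q_i^\vee$. We order $F$ by inclusion of the closures of the $(B^\vee)^n$-orbits in $X^\vee$.

\subsection{Pure Cohomology}

For a smooth variety $Z$, the space $PH^k(Z)$ is the image of $H^k$ of any smooth compactification \cite{Del}. Pure classes are preserved by products, pull-backs and Gysin maps. Restriction to a dense open subset is surjective on pure classes. The same holds equivariantly, using the smooth approximations $Z\times_T(\C^N\setminus0)^{\dim T}$ for large $N$.

For $\kappa\in\Gamma$, let $\cL_\kappa$ be the local system on $T$ whose sections are the locally constant functions $s$ on the preimage in $\ft$ satisfying
\[
s(\xi+2\pi i\gamma)=\kappa(\gamma)s(\xi),\qquad\gamma\in X_*(T).
\]
A point $\xi\in\ft$ trivializes the fibers of all the $\cL_\kappa$ at $\exp\xi$, compatibly with tensor products. Decomposing under deck transformations gives
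\[
\bP(Y):=\varinjlim_m PH^*_T(Y_m)=\bigoplus_{\kappa\in\Gamma}\bP_\kappa(Y),\qquad \bP_\kappa(Y)\subset H^*_T(Y,f^*\cL_\kappa).
\]
Restricting to each $p\in F$, with the trivialization given by $\lambda_p$, we get a ring homomorphism
\[
\rho\colon\bP(Y)\to\C[\Gamma]\otimes R^F.
\]

\subsection{Inertial Cohomology}

We recall the construction of \cite{CR,GHK}. For a character $\chi$ of $T^\vee$, write $\chi(\kappa)=e^{2\pi i\,a_\chi(\kappa)}$ with $0\leqslant a_\chi(\kappa)<1$. If $T^\vee$ acts on a smooth variety $Z$, put
\[
NH^*(Z)=\bigoplus_{\kappa\in\Gamma}H^*_{T^\vee}(Z^\kappa).
\]
On each component of $Z^\kappa$ the degree is raised by twice the age, which is the sum of the numbers $a(\kappa)$ over the normal directions.

To multiply two classes, restrict them to $Z^\kappa\cap Z^{\kappa'}$, multiply by the Euler class of the part of the normal bundle on which $a(\kappa)+a(\kappa')>1$, and push forward to $Z^{\kappa\kappa'}$. At an isolated fixed point $p$ with tangent weights $\chi$, this reads
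\begin{equation}\label{star}
(b\star b')|_p=b|_p\,b'|_p\prod_\chi\chi^{\,a_\chi(\kappa)+a_\chi(\kappa')-a_\chi(\kappa\kappa')}.
\end{equation}
If all stabilizers are finite, then $NH^*(Z)=H^*_{CR}([Z/T^\vee])$.

Define $\rho^\vee\colon NH^*(\cO)\to\C[\Gamma]\otimes R^F$ on the $\kappa$-summand by
\[
\rho^\vee(b)=\kappa\otimes\big(\psi(e_\kappa(p)\,b|_p)\big)_{p\in F},\qquad
e_\kappa(p)=\prod_{\alpha\in\Psi_p\setminus\Phi_\kappa}e^{\pi i\,a_{-\alpha^\vee}(\kappa)}\,\alpha^\vee .
\]
Denote the image of this summand by $\kappa\otimes A_\kappa$.

\begin{Lem}\label{dualside}
The map $\rho^\vee$ is an injective homomorphism of graded rings. Moreover:
\begin{enumerate}
\item The $R$-module $A_\kappa$ has a homogeneous basis $(\tau_p)_{p\in F}$ with $\tau_p(p)=\epsilon^\kappa_p$, and $\tau_p(q)=0$ unless $q\leqslant p$.
\item It is the tensor product over $R$ of the modules attached to the individual $\lambda_i$.
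\item If $n=1$, then $a\in R^F$ lies in $A_\kappa$ if and only if, for all $p$ and all $\alpha\in\Psi_p$,
\begin{equation}\label{gkm}
\alpha\mid a(p)-a(s_\alpha p)\ \text{ when }\alpha\in\Phi_\kappa,\qquad \alpha\mid a(p)\ \text{ when }\alpha\notin\Phi_\kappa .
\end{equation}
\end{enumerate}
\end{Lem}

\begin{proof}
With $\chi=\alpha^\vee$, each $\alpha\in\Psi_p$ contributes the factor $\chi^{a_\chi+a_{-\chi}}e^{\pi i a_{-\chi}}$ to $e_\kappa(p)$. So the product over $\chi$ in \eqref{star} equals $e_\kappa(p)e_{\kappa'}(p)/e_{\kappa\kappa'}(p)$, and $\rho^\vee$ is multiplicative. It preserves degrees because the age at $p$ is $|\Psi_p\setminus\Phi_\kappa|$.

The variety $\cO^\kappa$ is an affine bundle over the smooth projective variety $(X^\vee)^\kappa$. The latter is paved by its intersections with the Schubert cells. The cell through $p$ has normal weights $-\alpha^\vee$, where $\alpha$ runs over the positive roots in $\Psi_p\cap\Phi_\kappa$. The classes of the closures of these cells form a basis of equivariant cohomology. This gives injectivity and, after rescaling, (1). The K\"unneth formula gives (2).

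Let $n=1$. The invariant curves of $(X^\vee)^\kappa$ join $p$ to $s_\alpha p$ for $\alpha\in\Psi_p\cap\Phi_\kappa$. By \cite{GKM}, its equivariant cohomology is therefore described by the first congruence in \eqref{gkm}. The roots in $\Psi_p$ are pairwise non-proportional, so the second condition says that $\psi(e_\kappa(p))$ divides $a(p)$. For $\alpha\in\Phi_\kappa$ we have $e_\kappa(s_\alpha p)=s_\alpha e_\kappa(p)\equiv e_\kappa(p)\not\equiv0$ modulo $\alpha^\vee$. Hence multiplying or dividing by $\psi(e_\kappa)$ preserves the first congruence.
\end{proof}

\subsection{Hypertoric Varieties}

Let $E$ be a list of characters of $T$, and let $V_E$ be the representation with these weights. The moment map of $V_E\oplus V_E^*$ is $\mu_E=\sum_{\alpha\in E}x_\alpha y_\alpha\,\alpha$. Define
\[
I(E)=\Big(\prod_{\alpha\in E,\ \langle\alpha,\gamma\rangle\neq0}\alpha\ \Big|\ 0\neq\gamma\in X_*(T)\Big)\subset R.
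\]
Let $b(E)$ be the number of sublists of $E$ which are bases of $\ft^*$. If $E$ does not span, then $I(E)=R$ and $b(E)=0$.

\begin{Thm}[\cite{HS}]\label{hyper}
For generic $\eta\in\ft^*$, the map $R\to H^*_T(\mu_E^{-1}(\eta))$ is surjective with kernel $I(E)$. Furthermore, $\dim R/I(E)=b(E)$.
\end{Thm}

In \cite{HS} the generic parameter is real; the version above follows by hyperk\"ahler rotation. The next lemma is a familiar consequence of deletion and contraction, see \cite{HR}.

\begin{Lem}\label{delete}
Let $E'$ be a sublist of $E$ and let $g\in R$. Then $g\prod_{\alpha\in E\setminus E'}\alpha$ lies in $I(E)$ if and only if $g\in I(E')$.
\end{Lem}

\begin{proof}
We may assume that $E\setminus E'$ is a single nonzero $\alpha$, which is the only case we use. Multiplication by $\alpha$ gives a map $R/I(E')\to R/I(E)$. Its cokernel is the analogous quotient for the image of $E'$ in $\ft^*/\C\alpha$. This has dimension $b(E)-b(E')$, so the map is injective.
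\end{proof}

\section{Galleries, Cells and Averaging}\label{cells}

In this section we cut $\cC$ into affine spaces on which the product map has a standard form. We then compute the cohomology of a certain sheaf on each of them.

A \emph{gallery} is a sequence $B=B_0,\dots,B_k$ of Borel subgroups containing $T$, in which $B_j$ is obtained from $B_{j-1}$ by reflecting in a root $\beta_j$ simple for $B_{j-1}$. It need not be minimal. To a gallery we attach the map $\mm\colon\C^{2k}\to G$ given by
\[
\mm(x,y)=x_{\beta_1}(x_1)\cdots x_{\beta_k}(x_k)\,x_{-\beta_k}(y_k)\cdots x_{-\beta_1}(y_1).
\]

\begin{Lem}\label{paving}
The variety $\cC$ has a filtration by closed subvarieties whose successive differences are affine spaces $\C^{2k}\times\C^e$. For each of them there are a gallery of length $k$ and an element $t\in T$ such that
\[
\pi(x,y,z)\in\mm(x,y)\,t\,U .
\]
If $n=1$, the cells are indexed by $p\in F$. In this case $k+e=D$, and the roots of the gallery are the negatives of the roots in $\Psi_p^-$.
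\end{Lem}

\begin{proof}
We use induction on $n$, for all choices of $B$ at once. The case $n=0$ is trivial.

Consider the fibration $C_n=G/L_n\to G/Q_n$ and the Schubert cell through $wQ_n$. Put $c=\exp(w\lambda_n)$. Let $V$ be the unipotent radical of $Q=wQ_nw^{-1}$, and write $V=V_-V_+$ with $V_-=V\cap U_-$ and $V_+=V\cap U$. Let $B'=TU'$ be the Borel subgroup $(B\cap Q)V$, so that $U'=V_-(U'\cap U)$. The points of $C_n$ over the Schubert cell are written uniquely as
\[
g_n=u\,c\,v_-v_+\,u^{-1},\qquad u\in U\cap U'_-,\quad v_\pm\in V_\pm .
\]
For $i<n$ substitute $g_i=ug_i'u^{-1}$. Then $\pi=u\,g_1'\cdots g_{n-1}'\,c\,v_-v_+u^{-1}$.

Apply the induction hypothesis to $(g_i')$ and $B'$. On each cell we get $g_1'\cdots g_{n-1}'=\mm'\,t'\,u'$, where $u'$ is a regular map to $U'$. Left multiplication by $c^{-1}u'c$ is an automorphism of $U'/(U'\cap U)\cong V_-$, and so is conjugation by $t'c$. After changing the coordinate $v_-$ by these automorphisms, we have
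\[
\pi\in u\,\mm'\,v_-\,t'c\,U .
\]
The roots of a minimal gallery from $B$ to $B'$ are the roots of $U\cap U'_-$, and their negatives are the roots of $V_-$. Factor $u$ in the order of this gallery and $v_-$ in the opposite order. Then $u\,\mm'v_-$ is the map attached to the concatenated gallery. The last assertion is clear from the construction.
\end{proof}

\begin{Lem}\label{monomial}
The variety $Y$ has a filtration by closed subvarieties whose successive differences have the form $\C^b\times(\C^\times)^a$. On each of them, $f$ is a translate of a homomorphism $(\C^\times)^a\to T$.
\end{Lem}

\begin{proof}
This is Deodhar's argument \cite{Deo}. Take any gallery $B_0,\dots,B_l$, with roots $\gamma_j$ and unipotent radicals $U_j$. We claim that $\C^l$ splits successively into pieces $\C^b\times(\C^\times)^a$ on which
\[
x_{\gamma_1}(z_1)\cdots x_{\gamma_l}(z_l)\in U_-\,\dot v\,h\,u .
\]
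Here $\dot v\in N(T)$ is constant, $h\colon(\C^\times)^a\to T$ is a homomorphism, and $u$ is a regular map to $U_l$.

Append one more root $\gamma$. Write $u\,x_\gamma(z)=x_\gamma(z')u'$ with $u'\in U_l\cap U_{l+1}$, and use $z'$ as the new coordinate. If $v\gamma<0$, the factor $x_\gamma(z')$ is absorbed by $U_-$. If $v\gamma>0$, separate the loci $z'=0$ and $z'\neq0$. On the second one use
\[
x_\gamma(z')\in U_{-\gamma}\,\gamma^\vee(z')\,\dot s_\gamma\,U_{-\gamma}.
\]
The left factor is absorbed by $U_-$, and the right factor lies in $U_{l+1}$. This proves the claim.

The map $\mm$ is such a product, for the gallery traversed forward and then backward. So the claim applies to each cell of Lemma \ref{paving}. The pieces lying in $Y$ are those with $v=1$.
\end{proof}

Fix $\kappa\in\Gamma$. Let $\cF_B$ be the intersection cohomology extension to $G$ of the pull-back of $\cL_\kappa$ to $G_0$, normalized to lie in degree $0$ on $G_0$. It is equivariant for left translation by $U_-$ and right translation by $U$. It is monodromic, with monodromy $\kappa$, for translation by $T$ on either side. Define $\cF_{B'}$ in the same way for any Borel subgroup $B'\supset T$.

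Let $\alpha$ be simple for $B$, and let $B'$ be the reflected Borel subgroup. Denote by $\Av\cF_B$ the direct image with compact supports, along $\C^2\times G\to G$, of the pull-back of $\cF_B$ under
\[
(x,y,g)\mapsto x_\alpha(x)\,g\,x_{-\alpha}(y).
\]

\begin{Lem}\label{average}
We have $\Av\cF_B\cong\cF_{B'}[-4]$ if $\alpha\in\Phi_\kappa$, and $\Av\cF_B\cong\cF_{B'}[-2]$ otherwise.
\end{Lem}

\begin{proof}
Let $L_\alpha$ be the Levi subgroup with roots $\pm\alpha$. The open set $\Omega=(U_-\cap U'_-)L_\alpha(U\cap U')$ contains the big cells of $B$ and of $B'$.

Suppose that $\alpha\in\Phi_\kappa$. Since $\pi_1(L_\alpha)=X_*(T)/\Z\alpha^\vee$, the local system $\cL_\kappa$ extends to $L_\alpha$, and hence to $\Omega$. Both $\cF_B$ and $\cF_{B'}$ are the intersection cohomology extension of this local system. They are therefore equivariant for left and right translation by $U_{\pm\alpha}$, so averaging only tensors with $H^*_c(\C^2)$.

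Suppose that $\alpha\notin\Phi_\kappa$. Each of the two one-sided averages, shifted by $[1]$, is convolution with the standard monodromic sheaf of a simple reflection. When $\kappa(\alpha^\vee)\neq1$, this standard sheaf equals the costandard one. Convolution with it is then an equivalence taking simple perverse sheaves to simple perverse sheaves \cite[\S3]{LY}. Hence $\Av\cF_B$ is a shifted simple perverse sheaf.

This sheaf is equivariant for $U'_-\times U'$ and has right monodromy $\kappa$. So it suffices to show that its stalk at the identity is $\C[-2]$. Since $[x_\alpha(x)x_{-\alpha}(y)]_0=\alpha^\vee(1+xy)$, the stalk is the compactly supported cohomology of $\{1+xy\neq0\}$ with coefficients in a nontrivial rank one local system pulled back by $1+xy$. The fibers over $x\neq0$ have no cohomology. The fiber over $x=0$ is an affine line, which contributes $\C[-2]$.
\end{proof}

\begin{Pro}\label{even}
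The intersection cohomology $IH^*(\cC,f^*\cL_\kappa)$ vanishes in odd degrees. If $n=1$, it has a basis indexed by $p\in F$, in degrees $2(D-|E_p^\kappa|)$.
\end{Pro}

\begin{proof}
The map $B_-\times\cC\times B\to G$, $(b_-,y,b)\mapsto b_-\pi(y)b$, is smooth. Indeed, at $(1,y,1)$ with $g=\pi(y)$, the image of its differential contains
\[
\mathfrak b_-+\Ad_g\mathfrak b+(1-\Ad_g)\mathfrak g=\mathfrak g.
\]
It follows that $\pi^*\cF_B$ is the intersection cohomology extension of $f^*\cL_\kappa$ from $Y$ to $\cC$.

On a cell of Lemma \ref{paving}, this complex is the pull-back of $\mm^*\cF_B$. Integrate out $(x_1,y_1)$, then $(x_2,y_2)$, and so on, using Lemma \ref{average}. We end with a shift of the stalk of $\cF_{B_k}$ at the identity. So the compactly supported cohomology of the cell is one-dimensional, in degree
\[
2e+2k+2\#\{j\mid\beta_j\in\Phi_\kappa\}.
\]
These degrees are even, so the long exact sequences of the filtration split. Poincar\'e duality, together with $\Phi_{\kappa^{-1}}=\Phi_\kappa$ and $\dim_\C\cC=2D$, completes the proof.
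\end{proof}

\section{Pure Cohomology of Symplectic Leaves}\label{leaves}

In this section we show that $\rho$ and $\rho^\vee$ have the same image. First we pass from intersection cohomology to pure cohomology.

\begin{Lem}\label{IH}
Let $Y'\subset\cC$ be a $T$-stable open set containing $F$, and let $f'\colon Y'\to T$ be an invariant morphism. Suppose that $IH^*(\cC,f'^*\cL_\kappa)$ vanishes in odd degrees for every $\kappa$. Then $IH^*_T(\cC,f'^*\cL_\kappa)$ is free over $R$, restricts isomorphically onto $\bP_\kappa(Y')$, and restricts injectively to $F$.
\end{Lem}

\begin{proof}
Freeness follows from evenness. The kernel of restriction to $F$ is torsion by the localization theorem \cite{GKM}, so it is zero.

Take an equivariant resolution $Z$ of the normalization of $\cC$ in $Y'_m$ which is an isomorphism over $Y'_m$. By the decomposition theorem \cite{BBD}, the spaces $H^*_T(Z)$ and $\bigoplus_{\kappa^m=1}IH^*_T(\cC,f'^*\cL_\kappa)$ have the same image in $H^*_T(Y'_m)$. This image contains all pure classes, since these extend to $Z$. It is also a mixed Hodge substructure which injects into the equivariant cohomology of the finite fixed set. Hence it is pure.
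\end{proof}

\begin{Thm}\label{thmA}
The map $\rho$ is injective and sends $\bP_\kappa(Y)$ onto $\kappa\otimes A_\kappa$. Hence there is an isomorphism of graded rings
\[
\bP(Y)\cong NH^*(\cO)
\]
which preserves the $\Gamma$-gradings and matches the equivariant parameters by $\psi$.
\end{Thm}

\begin{proof}
Injectivity follows from Proposition \ref{even} and Lemma \ref{IH}.

\emph{The case $n=1$.} Both $\bP_\kappa(Y)$ and $A_\kappa$ are free with generators in degrees $2(D-|E_p^\kappa|)$. So it is enough to check \eqref{gkm} for the restriction $a$ of a class in $\bP_\kappa(Y)$.

Fix $p$, and let $\alpha$ be a positive root with $\pm\alpha\in\Psi_p$. Put $c=\exp\lambda_p$. Let $Y_\alpha\subset Y$ be the intersection of $G_0$ with the $L_\alpha$-conjugacy class of $c$. It is connected and contains $p$ and $s_\alpha p$.

For a point $gcg^{-1}\in Y_\alpha$, the commutator $gcg^{-1}c^{-1}$ lifts canonically to $\SL_2$. Let $h$ be the upper left entry of this lift. Then
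\[
f=\alpha^\vee(h)\,c,\qquad h(p)=1,\qquad h(s_\alpha p)=e^{-\alpha(\lambda_p)}.
\]
In the chart $(x,y)\mapsto x_\alpha(x)x_{-\alpha}(y)\,c\,x_\alpha(-x)$ around $p$ we have
\begin{equation}\label{rankone}
f=\alpha^\vee(1+xy)\,c .
\end{equation}

The torus $(\ker\alpha)^\circ$ acts trivially on $Y_\alpha$, so the equivariant cohomology for this torus is $H^*(Y_\alpha,f^*\cL_\kappa)\otimes R/(\alpha)$. Restriction to a point sees only the component in $H^0$. If $\alpha\notin\Phi_\kappa$, the local system is nontrivial by \eqref{rankone}. Then $H^0=0$, and $\alpha$ divides $a(p)$.

If $\alpha\in\Phi_\kappa$, the multivalued logarithm $\lambda_p+(\log h)\alpha^\vee$ of $f$ trivializes the local system. Its values at $p$ and $s_\alpha p$ are $\lambda_p$ and $s_\alpha\lambda_p$, modulo $2\pi i\Z\alpha^\vee$. These give the trivializations used to define $\rho$. Hence $a(p)\equiv a(s_\alpha p)$ modulo $\alpha$.

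\emph{The general case.} Put $Y'=\prod(C_i\cap G_0)$ and $f'=\prod[y_i]_0$. The K\"unneth formula, Lemma \ref{IH}, the case $n=1$ and Lemma \ref{dualside}(2) show that the image of $\bP_\kappa(Y')$ in $R^F$ is $A_\kappa$.

For $(y_i)\in Y'$, write $y_i=v_ib_i$ with $v_i\in U_-$ and $b_i\in B$, and put
\begin{equation}\label{chart}
g_i=(v_n\cdots v_{i+1})\,y_i\,(v_n\cdots v_{i+1})^{-1}.
\end{equation}
Then $g_1\cdots g_n=v_n\cdots v_1\,b_1\cdots b_n$. Moreover, $y_n,y_{n-1},\dots$ can be recovered in turn from $(g_i)$. So \eqref{chart} is an equivariant open embedding $Y'\to Y$. It is the identity on $F$ and pulls $f$ back to $f'$. Restriction $\bP_\kappa(Y)\to\bP_\kappa(Y')$ is surjective, so the two spaces have the same image in $R^F$.
\end{proof}

\begin{Ex}
Let $G=\SL_2$ and $n=1$, and let $c^{\pm1}$ be the distinct eigenvalues. Then $Y_m$ is the surface $xy=(t^m-c)(t^m-c^{-1})$, $t\neq0$. Its pure second cohomology has dimension $2m-1$. On the dual side, the orbit of $\mathrm{PGL}_2$ contributes one class of degree $2$. Each of the $m-1$ nontrivial elements with $\kappa^m=1$ has two fixed points of age one. The total is again $2m-1$.
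\end{Ex}

\section{Comparison of Reductions}\label{red}

In this section $G$ is semisimple. We show that the isomorphism of Theorem \ref{thmA} descends to the reduced spaces.

Choose dense Zariski open sets $T^\circ\subset T$ and $\ft^\circ\subset\ft$ over which $f$ and $\mu$ are smooth and the tori act with finite stabilizers. Shrink them so that the equivariant cohomology groups of the fibers of $f$, and of $\mu$ on each $\cO^\kappa$, form local systems. We also require that over $T^\circ$ a sufficiently good approximation of the Borel construction of $Y$ have a smooth projective fiberwise compactification, topologically locally trivial as a pair. These conditions hold generically, since there are only finitely many distinct loci $\cO^\kappa$.

Call $\xi$ \emph{generic} if $\xi\in\ft^\circ$ and $\exp\xi\in T^\circ$. Restriction, with the trivializations given by $\xi$, defines maps
\[
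r\colon\bP(Y)\to PH^*_T(f^{-1}(\exp\xi))=PH^*(\cM),\qquad r^\vee\colon NH^*(\cO)\to H^*_{CR}(\cN^\vee).
\]
Both are homomorphisms of graded rings. For $r^\vee$ this holds because the normal bundle of $\mu^{-1}(\xi)$ is equivariantly trivial. By Theorem \ref{thmA}, we regard both as maps on $\bigoplus_\kappa A_\kappa$. Their kernels on a given $A_\kappa$ do not depend on the generic point $\xi$.

\subsection{The Kernels}

\begin{Lem}\label{local}
Let $\varphi$ be a holomorphic map from a ball around $0$ in $V_E\oplus V_E^*$ to $\ft^*$, invariant under the compact torus, with $\varphi(z)=\mu_E(z)+O(|z|^3)$. Let $\eta$ be generic. If $g\in R$ vanishes in the equivariant cohomology of $\varphi^{-1}(s^2\eta)$ for all small $s>0$, then $g\in I(E)$.
\end{Lem}

\begin{proof}
The maps $s^{-2}\varphi(sz)$ converge to $\mu_E$, together with their derivatives, on compact sets. Since $\eta$ is a regular value of $\mu_E$, the implicit function theorem applies in an invariant tubular neighborhood of $\mu_E^{-1}(\eta)$. It gives, for any compact invariant subset of $\mu_E^{-1}(\eta)$ and small $s$, an equivariant map from that subset to $\varphi^{-1}(s^2\eta)$. So $g$ vanishes on every such subset, and hence on $\mu_E^{-1}(\eta)$. Now use Theorem \ref{hyper}.
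\end{proof}

\begin{Pro}\label{kernel}
On $A_\kappa$, both $r$ and $r^\vee$ have kernel
\[
J_\kappa=\{a\in A_\kappa\mid a(p)\in I(\Psi_p)\text{ for all }p\in F\}.
\]
The quotient $A_\kappa/J_\kappa$ has a filtration whose successive quotients are the spaces $R/I(E_p^\kappa)$, $p\in F$, with degrees raised by $2(D-|E_p^\kappa|)$.
\end{Pro}

\begin{proof}
\emph{The kernels lie in $J_\kappa$.} Choose equivariant coordinates on each factor of the chart \eqref{chart} near $p$. By invariance, $\psi(\log f-\lambda_p)$ has no linear term. Its quadratic term pairs only opposite weights in the same factor. By \eqref{rankone}, this term is $\mu_{\Psi_p}$ after rescaling the coordinates. For generic $\eta$ and small $s>0$, the point $\exp(\lambda_p+s^2\psi^{-1}\eta)$ lies in $T^\circ$. So $r(a)=0$ implies $a(p)\in I(\Psi_p)$, by Lemma \ref{local}.

The quadratic term of $\mu$ on the symplectic manifold $\cO^\kappa$ at $p$ is the moment map of the tangent space. If $r^\vee(b)=0$, the same lemma for $T^\vee$ gives $\psi(b|_p)\in I(\Psi_p\cap\Phi_\kappa)$. By Lemma \ref{delete}, $\psi(e_\kappa(p)\,b|_p)\in I(\Psi_p)$.

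\emph{Some elements of the kernels.} Fix $p\in F$ and $0\neq\gamma\in X_*(T)$. We claim that each kernel contains an element which is supported on $\{q\leqslant p\}$ and whose value at $p$ is
\begin{equation}\label{leading}
\epsilon_p^\kappa\prod_{\alpha\in E_p^\kappa,\ \langle\alpha,\gamma\rangle\neq0}\alpha .
\end{equation}

Let $M$ be the centralizer of $\gamma$. The component of $Y^\gamma$ through $p$ is the variety $Y_M$ defined by $M$, $B\cap M$ and the elements $w_i\lambda_i$. Apply Theorem \ref{thmA} and Lemma \ref{dualside}(1) to $M$, with the parabolic subgroups $M\cap w_iQ_iw_i^{-1}$. We obtain a class in $\bP_\kappa(Y_M)$ whose value at $p$ is the product of the roots of $M$ in $\Psi_p\setminus E_p^\kappa$. Its values are supported on $\{q\leqslant p\}$, since Schubert cells for $M^\vee$ lie in Schubert cells for $G^\vee$.

Since $Y$ is smooth and affine, the attracting set $Z$ of $Y_M$ under $\gamma$ is smooth and closed. The invariant map $f|_Z$ factors through the limit map $Z\to Y_M$. Pull our class back to $Z$ and push it forward to $Y$. The result is pure, and it vanishes at the fixed points outside $Y_M$. Its value at $p$ acquires, up to sign, the product of the $\alpha\in\Psi_p$ with $\langle\alpha,\gamma\rangle\neq0$. This gives \eqref{leading}. Finally, $f(Z)=f(Y_M)$ misses $T^\circ$, because points of $Y_M$ have infinite stabilizers. So the class lies in $\ker r$.

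For $r^\vee$, make the same construction in the smooth affine variety $\cO^\kappa$. Use a cocharacter of $T^\vee$ proportional to $\psi(\gamma)$, and the class of the closure of the cell through $p$ in its fixed locus. After multiplication by $e_\kappa(p)$, the value at $p$ is again \eqref{leading}, up to a nonzero constant.

\emph{Conclusion.} Refine the order on $F$ to a total order. Let $a=\sum g_q\tau_q\in J_\kappa$, and let $p$ be the largest index with $g_p\neq0$. Then $g_p\epsilon_p^\kappa=a(p)\in I(\Psi_p)$, so $g_p\in I(E_p^\kappa)$ by Lemma \ref{delete}. Subtracting an $R$-linear combination of the elements just constructed removes the term $g_p\tau_p$. By induction, $a$ lies in both kernels. We have also shown that the leading coefficients at $p$ of elements of $J_\kappa$ form exactly the ideal $I(E_p^\kappa)$. This gives the filtration.
\end{proof}

\subsection{Surjectivity}

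\begin{Pro}\label{surjdual}
The map $r^\vee$ is surjective.
\end{Pro}

\begin{proof}
Identify $\mathfrak g^\vee$ with its dual. In one factor of $\cO$, the points over a Schubert cell are
\[
\Ad_u(w\lambda+v_-+v_+),
\]
with notation parallel to that of Lemma \ref{paving}. Here $u$ lies in a $T^\vee$-stable subgroup $N\subset U^\vee$, the vector $v_-$ lies in the sum of the opposite root spaces, and $v_+\in\mathrm{Lie}(U^\vee)$. The moment map is $w\lambda$ plus the Cartan component of $\Ad_uv_-$. Up to sign, this component is the moment map of the conjugation action on $T^*N$. The exponential map linearizes that action.

Therefore the part of $\mu^{-1}(\xi)\cap\cO^\kappa$ over the cell through $p$ is the product of an affine space and a generic fiber of a hypertoric moment map. Its weights are, up to sign, the coroots of $E_p^\kappa$. By Theorem \ref{hyper} and the Gysin sequences, the equivariant cohomology of $\mu^{-1}(\xi)\cap\cO^\kappa$ has dimension $\sum_pb(E_p^\kappa)$. By Proposition \ref{kernel}, this is also the dimension of $r^\vee(A_\kappa)$.
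\end{proof}

\begin{Pro}\label{surj}
We have $PH^*(\cM)=\bigoplus_\kappa r(A_\kappa)$. The summands are the eigenspaces of the monodromy action of $\pi_1(T^\circ)$, and this action factors through $\pi_1(T)$.
\end{Pro}

\begin{proof}
A class in $\bP_\kappa(Y)$ restricts to a flat section of the tensor product of $\cL_\kappa$ with the cohomology of the fibers. So monodromy acts on $r(A_\kappa)$ as it does on $\cL_\kappa^{-1}$. These characters are distinct, because $\pi_1(T^\circ)\to\pi_1(T)$ is onto. Hence the sum is direct.

Consider the compactly supported direct images of the constant sheaf under a translate of a homomorphism of tori. They vanish generically if the homomorphism is not surjective. Otherwise they are sums of local systems $\cL_\kappa$. By Lemma \ref{monomial}, every composition factor of the monodromy on $H_c^*(f^{-1}(t))$ is thus of the form $\cL_\kappa$. Poincar\'e duality and the spectral sequence of the Borel construction give the same statement for $H^*_T(f^{-1}(t))$.

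The pure part is a quotient of the cohomology of the compactified fiber, on which monodromy is semisimple \cite{Del}. So monodromy on $PH^*(\cM)$ is semisimple, and it becomes trivial after a base change $t\mapsto t^m$. After this base change, every pure class lifts to an invariant class on the compactified fiber, again by semisimplicity. By the global invariant cycle theorem \cite{Del}, the lift extends to a smooth compactification of the total space. Thus our class is the restriction of a pure class on a dense open subset of $Y_m$. That class extends to a pure class on $Y_m$.
\end{proof}

Propositions \ref{kernel}, \ref{surjdual} and \ref{surj} together prove our second result.

\begin{Thm}\label{thmB}
Let $G$ be semisimple and $\xi$ generic. There are isomorphisms of graded rings
\[
PH^*(\cM)\;\cong\;\bigoplus_{\kappa\in\Gamma}\kappa\otimes A_\kappa/J_\kappa\;\cong\;H^*_{CR}(\cN^\vee),
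\]
where the product in the middle is induced from $\C[\Gamma]\otimes R^F$. They identify the eigenspaces of monodromy on the left with the sectors on the right.
\end{Thm}

\subsection{Betti Numbers and Volumes}

Let $h(E;q)$ be the Hilbert series of $R/I(E)$, with linear forms in degree one.

\begin{Cor}\label{betti}
The pure cohomology of $\cM$ vanishes in odd degrees, and
\[
\sum_k\dim PH^{2k}(\cM)\,q^k=\sum_{p\in F}\sum_{\kappa\in\Gamma}q^{D-|E_p^\kappa|}\,h(E_p^\kappa;q).
\]
With volume normalized by the lattice $X_*(T)$, its total dimension is
\[
\dim PH^*(\cM)=\sum_{p\in F}\vol\Big(\sum_{\alpha\in\Psi_p^-}[0,1]\,\alpha^\vee\Big).
\]
\end{Cor}

\begin{proof}
The first two assertions follow from the filtration in Proposition \ref{kernel}. At $q=1$, the inner sum counts pairs consisting of a basis in $\Psi_p^-$ and an element $\kappa$ trivial on its coroots. For a given basis, the number of such $\kappa$ is the index in $X_*(T)$ of the lattice spanned by these coroots. The sum of these indices is the volume of the zonotope.
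\end{proof}

\begin{Rmk}\label{untwisted}
The ring $A_1/J_1$ is unchanged when roots are rescaled. So it is also the cohomology of the reduction of the corresponding coadjoint orbits of $G$ itself. Linearizing the Poisson structure of $G^*$ therefore accounts for exactly the monodromy invariant part of $PH^*(\cM)$.
\end{Rmk}

\begin{Rmk}
Suppose that $n=1$ and $\lambda_1$ is real. The $K$-conjugates of $\exp\lambda_1$ form a symplectic leaf of $K^*$ inside $Y$, with equivariant cohomology $A_1$. On this leaf $f$ has a real logarithm, so all the local systems $f^*\cL_\kappa$ are trivial. Comparing values on $F$, restriction to the leaf is the inclusion $A_\kappa\subset A_1$. Up to a root of unity on each component, this is the Gysin map of $(X^\vee)^\kappa\subset X^\vee$. Thus the sectors of $G^\vee$ overlap on the real leaves studied in \cite{ABHL}, and they become independent on the complex leaves.
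\end{Rmk}

\appendix
\section{Example: The Groups $\mathrm{Sp}_4$ and $\mathrm{SO}_5$}\label{app}

Let $G=\mathrm{Sp}_4$, so that $G^\vee=\mathrm{SO}_5$. Take $n=1$ and $\lambda_1$ regular. Then $D=4$ and $\dim_\C\cM=4$. We have $X_*(T)=\Z^2$, with positive coroots
\[
\varepsilon_1-\varepsilon_2,\quad\varepsilon_1,\quad\varepsilon_1+\varepsilon_2,\quad\varepsilon_2 .
\]
Up to sign, the coroots of the eight lists $\Psi_p^-$ form the initial and final segments of this sequence. For a list $E$ of $k\geqslant2$ pairwise independent vectors in the plane,
\[
h(E;q)=1+2q+\dots+(k-1)q^{k-2}.
\]
So the sector $\kappa=1$ contributes
\[
(1+2q+3q^2)+2q(1+2q)+2q^2=1+4q+9q^2 .
\]
By Remark \ref{untwisted}, this is also the Poincar\'e polynomial of the linear reduction for $\mathrm{Sp}_4$.

The only other $\kappa$ for which $\Phi_\kappa$ spans is $(-1,-1)$. Its positive coroots are $\varepsilon_1\pm\varepsilon_2$. Two of the eight segments contain both of them, and each contributes $q^2$. They correspond to two isolated $\Z/2$-points of $\cN^\vee$. Thus
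\[
\sum_k\dim PH^{2k}(\cM)\,q^k=1+4q+11q^2 .
\]

\begin{thebibliography}{99}
\bibitem{ABHL} A. Alekseev, A. Berenstein, B. Hoffman, Y. Li, \emph{Langlands duality and Poisson--Lie duality via cluster theory and tropicalization}, Selecta Math. 27 (2021).
\bibitem{BBD} A. Beilinson, J. Bernstein, P. Deligne, \emph{Faisceaux pervers}, Ast\'erisque 100 (1982).
\bibitem{Bo1} P. Boalch, \emph{Stokes matrices, Poisson Lie groups and Frobenius manifolds}, Invent. Math. 146 (2001).
\bibitem{Bo2} P. Boalch, \emph{Quasi-Hamiltonian geometry of meromorphic connections}, Duke Math. J. 139 (2007).
\bibitem{CR} W. Chen, Y. Ruan, \emph{A new cohomology theory of orbifold}, Comm. Math. Phys. 248 (2004).
\bibitem{Del} P. Deligne, \emph{Th\'eorie de Hodge II}, Publ. Math. IH\'ES 40 (1971).
\bibitem{Deo} V. Deodhar, \emph{On some geometric aspects of Bruhat orderings I}, Invent. Math. 79 (1985).
\bibitem{GW} V. L. Ginzburg, A. Weinstein, \emph{Lie--Poisson structure on some Poisson Lie groups}, J. Amer. Math. Soc. 5 (1992).
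\bibitem{GH} R. Goldin, M. Harada, \emph{Orbifold cohomology of hypertoric varieties}, Internat. J. Math. 19 (2008).
\bibitem{GHK} R. Goldin, T. Holm, A. Knutson, \emph{Orbifold cohomology of torus quotients}, Duke Math. J. 139 (2007).
\bibitem{GKM} M. Goresky, R. Kottwitz, R. MacPherson, \emph{Equivariant cohomology, Koszul duality, and the localization theorem}, Invent. Math. 131 (1998).
\bibitem{GWZ} M. Groechenig, D. Wyss, P. Ziegler, \emph{Geometric stabilisation via $p$-adic integration}, J. Amer. Math. Soc. 33 (2020).
\bibitem{HLRV} T. Hausel, E. Letellier, F. Rodriguez-Villegas, \emph{Arithmetic harmonic analysis on character and quiver varieties}, Duke Math. J. 160 (2011).
\bibitem{HMW} T. Hausel, M. Mereb, M. L. Wong, \emph{Arithmetic and representation theory of wild character varieties}, J. Eur. Math. Soc. 21 (2019).
\bibitem{HS} T. Hausel, B. Sturmfels, \emph{Toric hyperk\"ahler varieties}, Doc. Math. 7 (2002).
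\bibitem{HT} T. Hausel, M. Thaddeus, \emph{Mirror symmetry, Langlands duality, and the Hitchin system}, Invent. Math. 153 (2003).
\bibitem{HR} O. Holtz, A. Ron, \emph{Zonotopal algebra}, Adv. Math. 227 (2011).
\bibitem{LW} J.-H. Lu, A. Weinstein, \emph{Poisson Lie groups, dressing transformations, and Bruhat decompositions}, J. Differential Geom. 31 (1990).
\bibitem{LY} G. Lusztig, Z. Yun, \emph{Endoscopy for Hecke categories, character sheaves and representations}, Forum Math. Pi 8 (2020).
\bibitem{MN} K. McGerty, T. Nevins, \emph{The pure cohomology of multiplicative quiver varieties}, Selecta Math. 27 (2021).
\bibitem{Me} A. Mellit, \emph{Cell decompositions of character varieties}, arXiv:1905.10685.
\bibitem{Ngo} B. C. Ng\^o, \emph{Le lemme fondamental pour les alg\`ebres de Lie}, Publ. Math. IH\'ES 111 (2010).
\bibitem{STS} M. Semenov-Tian-Shansky, \emph{Dressing transformations and Poisson group actions}, Publ. Res. Inst. Math. Sci. 21 (1985).
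\bibitem{TW} S. Tolman, J. Weitsman, \emph{The cohomology rings of symplectic quotients}, Comm. Anal. Geom. 11 (2003).
\end{thebibliography}

\end{document}
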